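\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\def\phi{\varphi}
\def\eps{\varepsilon}

\begin{document}

\title[Regularity without gap bounds]{Double phase quasiconvex functionals and their regularity without gap bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
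\subjclass[2020]{49N60, 35J50, 35B65, 46E30}

\begin{abstract}
We study quasiconvex integrals whose growth is governed by $H(x,t)=t^p+a(x)t^q$, or by a generalized Orlicz function, for \emph{arbitrary} exponents $1<p\le q<\infty$. The Lavrentiev phenomenon may then occur and higher integrability may fail. We prove that the $L^1$-modulus of continuity of the gradient of a minimizer is nevertheless controlled by a power of that of the coefficient. For H\"older coefficients the gradient is thus fractionally differentiable, and the minimizer is $C^{1,\beta}$ outside open sets of arbitrarily small $(n-\beta)$-dimensional Hausdorff content. For smooth double phase data it agrees with a $C^\infty$ map outside sets of arbitrarily small measure. An example with $a\in C^\infty$ shows that these exceptional sets cannot be replaced by a closed null set. The main tool is a Caccioppoli inequality below the natural growth.
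\end{abstract}

\maketitle

\section{Introduction}

This paper concerns minimizers of the functional
\begin{equation}\label{F}
\mathcal F(v)=\int_\Omega f(x,Dv)\,dx,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $v$ takes values in $\R^N$, $N\ge1$, and $f$ is a possibly degenerate quasiconvex integrand with non-standard growth. We ask what remains of the regularity theory when the usual bound on the gap between the growth exponents is dropped.

Under standard growth, minimizers of strongly quasiconvex integrals have H\"older continuous gradient on an open set of full measure. This is due to Evans \cite{E86}; see also \cite{AF87}, and \cite{DM04,DLSV12,CO20} for degenerate and Orlicz growth. Singularities do occur, even in the plane \cite{GT26}. Kristensen and Mingione \cite{KM07} showed that the singular set of a Lipschitz minimizer has dimension less than $n$. Recently De Filippis, Kristensen, Mingione and Strong \cite{DKMS26} removed the Lipschitz assumption by proving that the gradient lies in a fractional Sobolev space. Their result is for nondegenerate integrands with $p$-growth, $p\ge2$, and H\"older coefficients.

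Zhikov \cite{Z95} proposed the double phase function
\begin{equation}\label{DP}
H(x,t)=t^p+a(x)t^q,\qquad 1<p\le q<\infty,\quad 0\le a\in L^\infty(\Omega),
\end{equation}
as a model for strongly inhomogeneous media. Its regularity theory rests on a balance between the exponents and the coefficient, the basic one being
\begin{equation}\label{gap}
a\in C^{0,\alpha}(\Omega),\qquad \frac qp\le1+\frac\alpha n;
\end{equation}
see \cite{ELM04,CM15,BCM18}, and \cite{HO26} for a wider range when $p>n$. Under \eqref{gap}, Jeong and Ok \cite{JO26} proved partial $C^{1,\beta}$-regularity for degenerate quasiconvex integrands that resemble $H$ near the zero matrix. When $q$ is too large, the known results are negative. Already for the scalar model functional, minimizers may fail to belong to $W^{1,q}_{\rm loc}$ \cite{ELM04}, may be discontinuous on a set of dimension close to $n-p$ \cite{FMM04}, and may fail to belong to $W^{1,s}$ for every $s>p$ \cite{BDS24}.

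Here we show that gradient regularity survives for all exponents. We obtain fractional differentiability and a dimension bound for the non-Lebesgue points of the gradient, and, for smooth data, smoothness in the sense of Lusin. We know of no earlier result of this kind without a gap bound, even for the scalar model functional.

The idea is the following. On a small cube, $f(x,P)$ is close to a frozen integrand as long as $|P|$ stays below a large threshold $\Lambda$. The part of $Du$ above $\Lambda$ may carry much energy, and we have no control over it. However, a variation with gradient at most $\sqrt\Lambda$ changes that energy only by a fraction of order $\Lambda^{-1/2}$. We therefore use such variations only. The main points are these.

\begin{itemize}
\item Bounded variations suffice for a Caccioppoli inequality in which $H$ is replaced by $H(x,t)(1+t)^{-\delta}$ (Proposition~\ref{prop:cacc}). We use Lipschitz truncation and integrate over the truncation level, a device introduced by Lewis \cite{L93} for very weak solutions; compare \cite{IS94}. Here it is carried out for quasiconvex minimizers, with shifted functions, and over a finite range of levels.

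\item That a Caccioppoli inequality and summation over scales together improve differentiability is the insight of \cite{DKMS26}, building on \cite{KM07}. Those papers use Dorronsoro's estimates and Gehring's lemma, and the conclusion of the latter is false in our setting. We use instead an exact identity for the defect in Jensen's inequality, which holds for every N-function.

\item For smooth data we show that the excess relative to smooth solutions of the nonlinear system decays faster than any power. This scheme is modelled on the proof of $C^\infty$-rectifiability of stationary varifolds by Brena, De Lellis and Franceschini \cite{BDF25}. No structure of $f$ at the zero matrix is needed.
\end{itemize}

\subsection{Main results}

Fix $1<p\le q<\infty$ and $0<\nu\le L$. Let $\cN(p,q)$ be the class of $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\phi(0)=\phi'(0)=0$ and
\[
\phi'(t)>0,\qquad p-1\le\frac{t\phi''(t)}{\phi'(t)}\le q-1\qquad\text{for }t>0.
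\]
Let $H:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$, with $H(x,\cdot)\in\cN(p,q)$ and $L^{-1}\le H(x,1)\le L$ for all $x$. The function \eqref{DP} is an example. Primes denote derivatives in $t$. Let $f(x,P)$ be measurable in $x$ and $C^1$ in $P\in\R^{N\times n}$, write $\partial f=D_Pf$, and assume for all $x,y\in\Omega$ and $P,P'\in\R^{N\times n}$:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} \textbf{coercivity and growth:} $\nu H(x,|P|)\le f(x,P)\le LH(x,|P|)$;
\item\label{A2} \textbf{continuity of the derivative:} for $P\neq P'$,
\[
|\partial f(x,P)-\partial f(x,P')|\le LH''(x,|P|+|P'|)\,|P-P'|;
\]
\item\label{A3} \textbf{strong quasiconvexity:} for all $\zeta\in C_c^\infty(\R^n,\R^N)$,
\[
\int_{\R^n}\big[f(y,P+D\zeta)-f(y,P)\big]dx\ge\nu\int_{\R^n}H''(y,|P|+|D\zeta|)|D\zeta|^2dx .
\]
\end{enumerate}
We measure the dependence on $x$ only in the mean. With $\Omega_z:=\Omega\cap(\Omega-z)$, put
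\[
g(x,y):=\sup_{P}\frac{|f(x,P)-f(y,P)|}{1+|P|^q},\qquad
\omega(r):=\sup_{|z|\le r}\int_{\Omega_z}g(x,x+z)\,dx .
\]
The function $g$ is bounded. For $f=|P|^p+a(x)|P|^q$, $\omega$ is the $L^1$-modulus of continuity of $a$.

By a \emph{minimizer} we mean a map $u\in W^{1,1}(\Omega,\R^N)$ with $H(\cdot,|Du|)\in L^1(\Omega)$ and
\[
\mathcal F(u)\le\mathcal F(u+\zeta)\qquad\text{for all }\zeta\in C_c^\infty(\Omega,\R^N).
\]
This covers minimizers in the full energy class as well as minimizers in the closure of smooth maps. The two may differ when the Lavrentiev phenomenon occurs.

\begin{thm}\label{thm:main}
Assume \eqref{A1}--\eqref{A3}. There are $\kappa=\kappa(n,N,p,q,\nu,L)\in(0,1)$ and $c>0$, depending also on $\Omega$, such that every minimizer $u$ satisfies
\begin{equation}\label{main}
\int_{\Omega_z}|Du(x+z)-Du(x)|\,dx\le c\,\big(\omega(|z|^{1/2})+|z|\big)^\kappa\int_\Omega\big(1+H(x,|Du|)\big)dx
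\end{equation}
for all $z\in\R^n$. In particular, if
\begin{equation}\label{holder}
\omega(r)\le Cr^\alpha\quad\text{for some }C>0,\ \alpha\in(0,1]\text{ and all }r>0,
\end{equation}
then for every $\bar p\in[1,p)$ there is $s>0$ with $Du\in W^{s,\bar p}(\Omega,\R^{N\times n})$.
\end{thm}

\begin{cor}\label{cor}
Assume \eqref{A1}--\eqref{A3} and \eqref{holder}, let $u$ be a minimizer, and set $\beta:=\kappa\alpha/6$. For every $\Omega'\Subset\Omega$ and $\eps>0$ there are an open set $U$ with Hausdorff content $\mathcal H^{n-\beta}_\infty(U)<\eps$ and a map $w\in C^{1,\beta}(\R^n,\R^N)$ such that every point of $\Omega'\setminus U$ is a Lebesgue point of $u$ and $Du$, at which $u=w$ and $Du=Dw$. In particular, the non-Lebesgue points of $Du$ form a set of Hausdorff dimension at most $n-\beta$.
\end{cor}

\begin{rem}
After subtracting $f(x,\mathbf 0)$, assumptions (C1)--(C4) of \cite{JO26} imply \eqref{A1}--\eqref{A3}. Their assumption (C5) is \eqref{A4} below, and it gives \eqref{holder} when $a$ is H\"older continuous. We use neither \eqref{gap} nor their assumptions (C6) and (C7) on $\partial^2f$ and on the behaviour of $f$ at $\mathbf 0$. Condition \eqref{holder} also admits discontinuous coefficients, such as $a\in BV$. The restriction $\bar p<p$ is optimal: by the Sobolev embedding, the minimizers in \cite{BDS24} have $Du\notin W^{s,p}$ for every $s>0$.
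\end{rem}

For the second theorem, $H$ is the double phase function \eqref{DP}, and we add:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=4]
\item\label{A4} \textbf{continuity with respect to $x$:} for some $\beta_0>0$,
\[
|f(x,P)-f(y,P)|\le L|x-y|^{\beta_0}\big(H(x,|P|)+H(y,|P|)\big)+L|a(x)-a(y)||P|^q;
\]
\item\label{A5} \textbf{smoothness:} $a\in C^\infty(\Omega)$ and $f\in C^\infty\big(\Omega\times(\R^{N\times n}\setminus\{\mathbf 0\})\big)$.
\end{enumerate}

\begin{thm}\label{thm:smooth}
Let $H$ be given by \eqref{DP} with any $1<p\le q<\infty$, assume \eqref{A1}--\eqref{A5}, and let $u$ be a minimizer. For almost every $x_0\in\Omega$ and every $k\in\mathbb N$ there is a polynomial map $\Pi$ with
\begin{equation}\label{taylor}
\fint_{B_r(x_0)}|u-\Pi|\,dx=O(r^k)\qquad\text{as }r\to0 .
\end{equation}
Moreover, for every $\eps>0$ there is $w\in C^\infty(\R^n,\R^N)$ with $|\{x\in\Omega:u(x)\ne w(x)\}|<\eps$.
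\end{thm}

Unlike \cite{JO26}, these results do not provide an \emph{open} set of full measure on which $u$ is regular. For general exponents no such set exists, however smooth the coefficient is.

\begin{thm}\label{thm:ex}
Let $N=1$, $\Omega=(0,1)^n$, $p,q>1$ and $n>6p+p(n+4)/q$. Let $Z\subset(0,1)^{n-1}$ be nonempty, compact and nowhere dense. There are a bounded function $0\le a\in C^\infty(\R^n)$ and a map $u$ minimizing
\[
\int_\Omega\big(|Dv|^p+a(x)|Dv|^q\big)dx\quad\text{in }u+W^{1,p}_0(\Omega),
\]
with finite energy, such that $u$ is essentially unbounded near every point of $Z\times(0,1)$.
\end{thm}

The set $Z\times(0,1)$ can have measure arbitrarily close to $|\Omega|$, and this functional satisfies \eqref{A1}--\eqref{A5}. We do not claim that the range of exponents in Theorem~\ref{thm:ex}, or the value of $\kappa$, is optimal. Our method needs $f(x,P)$ to be comparable to a function of $x$ and $|P|$, so it does not cover anisotropic $(p,q)$-growth.

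\section{Preliminaries}

\subsection{Basic notation}
$Q_\rho(x)$ is the open cube with centre $x$ and side $\rho$. For a cube $Q$, $tQ$ is the concentric cube dilated by $t$, and $(h)_Q:=\fint_Qh\,dx$. The family of the $m^n$ congruent subcubes of $Q$ is $\mathcal D_m(Q)$, and $\avg$ denotes an arithmetic mean. $W^{1,\infty}_0(Q)$ consists of the Lipschitz maps vanishing on $\partial Q$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. The symbols $\lesssim$ and $\sim$ hide structural constants.

By \eqref{A1} we have $\partial f(x,\mathbf 0)=\mathbf 0$, so $|\partial f(x,P)|\lesssim H'(x,|P|)$ by \eqref{A2}. By mollification and dominated convergence, \eqref{A3} and the minimality of $u$ extend to $\zeta\in W_0^{1,\infty}(Q)$, $Q\Subset\Omega$. Also, $\dv\partial f(x,Du)=0$ in distributions.

\subsection{N-functions}
The following facts are standard; see \cite{DE08,KK91}. Let $\phi\in\cN(p,q)$. All constants depend only on $n,N,p,q$. We have $\phi(t)\sim t\phi'(t)\sim t^2\phi''(t)$ and
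\[
\lambda^p\phi(t)\le\phi(\lambda t)\le\lambda^q\phi(t)\qquad(\lambda\ge1),
\]
and likewise for $\phi'$ with exponents $p-1$ and $q-1$. For $s\ge0$ the shifted function is defined by $\phi_s(0)=0$ and $\phi_s'(t)=\phi'(s+t)\,t/(s+t)$. It belongs to $\cN(\min\{p,2\},\max\{q,2\})$, and
\begin{equation}\label{shift}
\phi_s(t)\sim\phi''(s+t)t^2\sim\phi(s+t)\frac{t^2}{(s+t)^2}.
\end{equation}
Write $\tilde\phi(P):=\phi(|P|)$. Integrating the equivalence
\[
\big(D\tilde\phi(P)-D\tilde\phi(A)\big)\cdot(P-A)\sim\phi_{|A|}(|P-A|)
\]
along a segment gives
\begin{equation}\label{breg}
\cB_\phi(P,A):=\tilde\phi(P)-\tilde\phi(A)-D\tilde\phi(A)\cdot(P-A)\sim\phi_{|A|}(|P-A|).
\end{equation}
The maximal and Poincar\'e inequalities hold in modular form: for a cube $Q$ of side $\rho$,
\begin{equation}\label{maxpoin}
\int_{\R^n}\phi(\mathcal Mh)\,dx\lesssim\int_{\R^n}\phi(|h|)\,dx,\qquad
\fint_Q\phi\Big(\frac{|v-(v)_Q|}\rho\Big)dx\lesssim\fint_Q\phi(|Dv|)\,dx .
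\end{equation}

\subsection{Truncation and interpolation}
The first lemma is the Lipschitz truncation of Acerbi and Fusco \cite{AF88}; see also \cite{DSV12}.

\begin{lem}\label{lem:trunc}
There is $c_0=c_0(n,N)\ge1$ with the following property. If $w\in W_0^{1,1}(Q,\R^N)$ is extended by zero and $\lambda>0$, then some $w_\lambda\in W^{1,\infty}_0(Q,\R^N)$ satisfies $\|Dw_\lambda\|_\infty\le c_0\lambda$ and $Dw_\lambda=Dw$ a.e.\ in $Q\cap\{\mathcal M(Dw)\le\lambda\}$.
\end{lem}

\begin{lem}\label{lem:interp}
Let $\phi\in\cN(p,q)$ and $\sigma>0$. There are $c_\sigma=c(n,N,p,q,\sigma)$ and $m=m(n,N,\sigma)\in4\mathbb N$ such that, for every cube $Q$ of side $\rho$ and every $v\in W^{1,1}(Q,\R^N)$,
\begin{align}
\fint_Q\phi\Big(\frac{|v|}\rho\Big)dx&\le\sigma\fint_Q\phi(|Dv|)\,dx+c_\sigma\,\phi\Big(\fint_Q\frac{|v|}\rho\,dx\Big),\label{int1}\\
\fint_Q\frac{|v-(v)_Q|}\rho\,dx&\le\sigma\fint_Q|Dv|\,dx+m\avg_{Q'\in\mathcal D_m(Q)}|(Dv)_{Q'}|.\label{int2}
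\end{align}
\end{lem}

\begin{proof}
We may take $\rho=1$. For $Q'\in\mathcal D_l(Q)$, \eqref{maxpoin} gives
\[
\fint_{Q'}\phi(|v-(v)_{Q'}|)\,dx\lesssim l^{-1}\fint_{Q'}\phi(|Dv|)\,dx,
\]
and $|(v)_{Q'}|\le l^n\int_Q|v|$. Averaging over $Q'$ and taking $l$ large proves \eqref{int1}.

If \eqref{int2} failed for every $m\in4\mathbb N$, there would be $v_m$ with
\[
(v_m)_Q=0,\qquad\|v_m\|_{L^1}=1,\qquad\|Dv_m\|_{L^1}\le\frac1\sigma,\qquad\avg_{Q'}|(Dv_m)_{Q'}|\le\frac1m.
\]
Then $|\int Dv_m\,\chi|\lesssim m^{-1}(\|\chi\|_\infty+\sigma^{-1}\|D\chi\|_\infty)$ for $\chi\in C_c^\infty(Q)$. A subsequence converges in $L^1$. Its limit is constant, has mean zero and has norm one, which is impossible.
\end{proof}

\section{Caccioppoli and self-improving estimates}

\subsection{A Caccioppoli inequality below the natural growth}
Let $1<p_1\le2\le p_2<\infty$ and $p_3:=(1+p_1)/2$. Given $\Phi\in\cN(p_1,p_2)$, $b\ge1$ and $0<\delta\le(p_1-1)/2$, define $\Psi$ by
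\begin{equation}\label{Psi}
\Psi(0)=0,\qquad\Psi'(t)=\Phi'(t)(b+t)^{-\delta}.
\end{equation}
Then $\Psi\in\cN(p_3,p_2)$ and $\Psi(t)\sim\Phi(t)(b+t)^{-\delta}$, with constants independent of $b$ and $\delta$.

\begin{prop}\label{prop:cacc}
Let $K\ge4$ and $\Lambda:=K^2$. Let $Q$ be a cube of side $\rho$, and let $v\in W^{1,1}(Q,\R^N)$ with $\Phi(|Dv|)\in L^1(Q)$. Let $G(x,X)$, defined for $x\in Q$ and $|X|\le\Lambda$, be measurable in $x$ and $C^1$ in $X$, with
\begin{equation}\label{G0}
G(x,\mathbf 0)=0,\qquad|\partial G(x,X)|\le L_0\Phi'(|X|).
\end{equation}
Suppose that, for some $\nu_0>0$ and $\eps\ge0$, all $\zeta\in W_0^{1,\infty}(Q,\R^N)$ with $\|D\zeta\|_\infty\le K$ satisfy
\begin{gather}
\fint_QG(x,D\zeta)\,dx\ge\nu_0\fint_Q\Phi(|D\zeta|)\,dx,\label{G1}\\
\fint_Q\chi_{\{|Dv|\le\Lambda/2\}}\big[G(x,Dv-D\zeta)-G(x,Dv)\big]dx\ge-\eps.\label{G2}
\end{gather}
For every $\theta\in(0,1)$ there are $\delta\in(0,(p_1-1)/2]$ and $c>0$, depending only on $n,N,p_1,p_2,\nu_0,L_0,\theta$, such that for every $b\ge1$
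\begin{equation}\label{cacc}
\begin{aligned}
\fint_{\frac12Q}\Psi(|Dv|)\,dx&\le\theta\fint_Q\Psi(|Dv|)\,dx+c\,\Psi\Big(\fint_Q\frac{|v|}\rho\,dx\Big)\\
&\qquad+c\,\eps+cK^{-\delta}\fint_Q\Phi(|Dv|)\,dx .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We may take $\rho=1$. Hidden constants are independent of $\delta$ and of the integer $J$ introduced next. Let $Q^i:=(\frac12+\frac i{2J})Q$ for $0\le i\le J$. For some $i$, the layer $T:=Q^{i+1}\setminus Q^i$ satisfies
\begin{equation}\label{layer}
\int_T\Psi(|Dv|)\,dx\le\frac1J\int_Q\Psi(|Dv|)\,dx .
\end{equation}
Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $Q^i$, $\eta=0$ off $Q^{i+1}$ and $|D\eta|\le4J$. Set
\[
w:=\eta v,\qquad W:=(|Dv|+4J|v|)\chi_Q,\qquad M:=\mathcal MW .
\]
Almost everywhere in $Q$, each of $|Dv|$, $|Dw|$ and $|Dv-Dw|$ is at most $W\le M$.

\emph{Estimate at one level.} Let $0<\lambda\le K':=K/c_0$, and take $w_\lambda$ from Lemma~\ref{lem:trunc}. By \eqref{G1} and \eqref{G2} with $\zeta=w_\lambda$,
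\[
\nu_0\int_Q\Phi(|Dw_\lambda|)\,dx\le\int_Q\Gamma\,dx+\eps,
\]
where
\[
\Gamma:=G(x,Dw_\lambda)+\chi_{\{|Dv|\le\Lambda/2\}}\big[G(x,Dv-Dw_\lambda)-G(x,Dv)\big].
\]
On $\{M\le\lambda\}$ we have $Dw_\lambda=Dw$ and $|Dv|\le\Lambda/2$. On this set $\Gamma$ vanishes outside $T$, because there $Dw$ equals $Dv$ or $\mathbf 0$, and $|\Gamma|\le3L_0\Phi(W)$ in $T$. On $\{M>\lambda\}$, \eqref{G0} gives
\[
|\Gamma|\lesssim\Phi(\lambda)+\lambda\Phi'(\lambda+|Dv|)\lesssim\lambda\Phi'(M).
\]
Hence
\begin{equation}\label{level}
\int_{\frac12Q\cap\{M\le\lambda\}}\Phi(|Dv|)\,dx\lesssim\int_{T\cap\{M\le\lambda\}}\Phi(W)\,dx+\lambda\int_{Q\cap\{M>\lambda\}}\Phi'(M)\,dx+\eps .
\end{equation}

\emph{Integration over the levels.} Multiply \eqref{level} by $\delta\lambda^{-1-\delta}$ and integrate over $I:=\{b<\lambda<K'\}$, which may be empty. With $M_b:=\max\{M,b\}$ and $\delta\le\frac12$,
\[
\int_I\chi_{\{M\le\lambda\}}\frac{\delta\,d\lambda}{\lambda^{1+\delta}}=\big(M_b^{-\delta}-(K')^{-\delta}\big)_+,\qquad
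\int_I\chi_{\{M>\lambda\}}\frac{\delta\,d\lambda}{\lambda^{\delta}}\le2\delta M^{1-\delta}\chi_{\{M>b\}},
\]
and $\int_I\delta\lambda^{-1-\delta}d\lambda\le1$. Moreover $\Phi(W)M_b^{-\delta}\lesssim\Psi(W)$, and $\Phi'(M)M^{1-\delta}\lesssim\Psi(M)$ where $M>b$. Writing $\eps':=\eps+K^{-\delta}\int_Q\Phi(|Dv|)\,dx$, we obtain
\[
\int_{\frac12Q}\Phi(|Dv|)M_b^{-\delta}\,dx\lesssim\int_T\Psi(W)\,dx+\delta\int_Q\Psi(M)\,dx+\eps'.
\]

Where $|Dv|\ge\delta M$ we have $b+|Dv|\ge\delta M_b$. Since $\delta^{-\delta}\le2$, this gives $\Psi(|Dv|)\lesssim\Phi(|Dv|)M_b^{-\delta}$. Where $|Dv|<\delta M$, convexity gives $\Psi(|Dv|)\le\delta\Psi(M)$. Using \eqref{layer} and the maximal inequality \eqref{maxpoin}, we conclude that
\[
\int_{\frac12Q}\Psi(|Dv|)\,dx\lesssim\Big(\frac1J+\delta\Big)\int_Q\Psi(|Dv|)\,dx+J^{p_2}\int_Q\Psi(|v|)\,dx+\eps'.
\]
Choose $J$ large and $\delta$ small, and then apply \eqref{int1} to $\Psi$ with $\sigma$ small.
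\end{proof}

The next lemma will provide \eqref{G2}. It is the only place where the part of $Du$ above $\Lambda$ enters the comparison.

\begin{lem}\label{lem:tail}
Let $u$ be a minimizer, $Q\Subset\Omega$, $K\ge4$ and $\Lambda=K^2$. Let $h$ be Lipschitz on $Q$ with $|Dh|\le K$, and let $S\in L^\infty(Q,\R^{N\times n})$ satisfy $\dv S=0$. For all $\zeta\in W_0^{1,\infty}(Q,\R^N)$ with $\|D\zeta\|_\infty\le K$,
\begin{multline*}
\int_{Q\cap\{|Du-Dh|\le\Lambda/2\}}\big[f(x,Du-D\zeta)-f(x,Du)+S\cdot D\zeta\big]dx\\
\ge-\frac cK\int_{Q\cap\{|Du|\ge\Lambda/4\}}\big(H(x,|Du|)+\Lambda|S|\big)dx .
\end{multline*}
\end{lem}

\begin{proof}
The integral of the bracket over all of $Q$ is nonnegative. Where $|Du-Dh|>\Lambda/2$ we have $|Du|\ge\Lambda/4\ge K$, so
\[
|f(x,Du-D\zeta)-f(x,Du)|\lesssim KH'(x,|Du|)\lesssim\frac K\Lambda H(x,|Du|).
\]
Finally $|S\cdot D\zeta|\le K|S|$, and $K/\Lambda=1/K$.
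\end{proof}

\subsection{Self-improvement of differentiability}
In this subsection $u$ is a minimizer, \eqref{A1}--\eqref{A3} hold, and constants depend only on $n,N,p,q,\nu,L$ unless stated otherwise. Put
\[
p_0:=\frac{1+p}2,\qquad p_1:=\min\{p_0,2\},\qquad p_2:=\max\{q,2\}.
\]
Fix a cube $Q^*\Subset\Omega$ of side $R$, a point $y\in Q^*$ and $K\ge4$, and let $\Lambda=K^2$. We lower the growth of $\phi:=H(y,\cdot)$ above $\Lambda$ by setting $\hat\phi(0)=0$ and
\[
\frac1{\hat\phi'(t)}:=\frac1{\phi'(t)}+\frac1{\phi'(\Lambda)(t/\Lambda)^{p_0-1}} .
\]
Then $\hat\phi\in\cN(p_0,q)$. We have $\hat\phi'\sim\phi'$ on $[0,2\Lambda]$, and $\hat\phi(t)\sim\phi(\Lambda)(t/\Lambda)^{p_0}$ for $t\ge\Lambda$.

By \eqref{A1}, $\phi(t)\lesssim H(x,t)+\Lambda^qg(x,y)$ for $t\le\Lambda$. For $t\ge\Lambda$ we have $H(x,\Lambda)(t/\Lambda)^{p_0}\le H(x,t)$. Therefore
\begin{equation}\label{mu}
\hat\phi(|Du|)\lesssim\mu:=1+H(x,|Du|)+\Lambda^{q+1}g(x,y)(1+|Du|)^{p_0}.
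\end{equation}

Let $\psi(0)=0$ and $\psi'(t):=\hat\phi'(t)(1+t)^{-\delta}$, with $\delta\le(p_1-1)/2$ fixed in the next lemma. Then $\psi\in\cN(p_3,p_2)$ and $\psi(1)\sim1$. For cubes $Q\subset Q^*$ define
\begin{align*}
e(Q)&:=\fint_Q\cB_\psi\big(Du,(Du)_Q\big)dx=\fint_Q\psi(|Du|)\,dx-\psi(|(Du)_Q|),\\
d(Q)&:=\avg_{Q'\in\mathcal D_m(Q)}\cB_\psi\big((Du)_{Q'},(Du)_Q\big)=\avg_{Q'\in\mathcal D_m(Q)}\psi(|(Du)_{Q'}|)-\psi(|(Du)_Q|).
\end{align*}
These quantities obey the exact identity
\begin{equation}\label{pyth}
e(Q)=\avg_{Q'\in\mathcal D_m(Q)}e(Q')+d(Q).
\end{equation}

\begin{lem}\label{lem:step}
There are $\delta$, $m\in4\mathbb N$ and $c_1>0$ such that, for every cube $Q\subset Q^*$,
\begin{equation}\label{step}
\avg_{Q'\in\mathcal D_m(Q),\ Q'\subset\frac12Q}e(Q')\le\frac12e(Q)+c_1d(Q)+c_1K^{-\delta}\fint_Q\mu\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $A:=(Du)_Q$, and let $\ell$ be the affine map with $D\ell=A$ such that $v:=u-\ell$ has mean zero on $Q$. Take $\Phi:=\hat\phi_{|A|}$ and $b:=1+|A|$. The function $\Psi$ in \eqref{Psi} is then exactly $\psi_{|A|}$. Since $e(Q')\le\fint_{Q'}\cB_\psi(Du,A)\,dx$, \eqref{breg} shows that
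\begin{equation}\label{compare}
\avg_{Q'\subset\frac12Q}e(Q')\lesssim\fint_{\frac12Q}\Psi(|Dv|)\,dx,\qquad\fint_Q\Psi(|Dv|)\,dx\sim e(Q).
\end{equation}
By \eqref{shift}, Jensen's inequality and \eqref{mu}, we have $\fint_Q\Phi(|Dv|)\lesssim\fint_Q\mu$. If $|A|>K$, then $\Psi\lesssim K^{-\delta}\Phi$, and \eqref{step} follows at once.

Suppose that $|A|\le K$. Put $S:=\partial f(y,A)$ and
\[
G(X):=f(y,A+X)-f(y,A)-S\cdot X .
\]
As $\hat\phi'\sim\phi'$ on $[0,2\Lambda]$, conditions \eqref{G0} and \eqref{G1} follow from \eqref{A2} and \eqref{A3}, with structural constants. Where $|Dv|\le\Lambda/2$,
\[
G(Dv-D\zeta)-G(Dv)=f(y,Du-D\zeta)-f(y,Du)+S\cdot D\zeta,
\]
and $|Du|,|Du-D\zeta|\le\Lambda$. Replacing $y$ by $x$ in the first two terms changes this expression by at most $4\Lambda^qg(x,y)\le4\mu/\Lambda$. Where $|Du|\ge\Lambda/4$, we have $\Lambda|S|\lesssim\hat\phi(\Lambda)\lesssim\hat\phi(|Du|)\lesssim\mu$. So Lemma~\ref{lem:tail} with $h=\ell$ gives \eqref{G2} with $\eps=cK^{-1}\fint_Q\mu$.

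Apply Proposition~\ref{prop:cacc} with $\theta$ so small that, through \eqref{compare}, the first term on the right of \eqref{cacc} contributes at most $\frac14e(Q)$. This fixes $\delta$. For the second term, \eqref{int2}, Jensen's inequality and \eqref{breg} give, for $\sigma\in(0,1)$,
\[
\Psi\Big(\fint_Q\frac{|v|}\rho\,dx\Big)\lesssim\sigma\fint_Q\Psi(|Dv|)\,dx+m^{p_2}\avg_{Q'}\Psi\big(|(Du)_{Q'}-A|\big)\lesssim\sigma e(Q)+m^{p_2}d(Q).
\]
Choosing $\sigma$ small fixes $m$ and proves \eqref{step}.
\end{proof}

\begin{lem}\label{lem:local}
There is $\kappa_1>0$ such that, for $0<|z|\le R/32$,
\[
\int_{\frac12Q^*}|Du(x+z)-Du(x)|\,dx\lesssim\Big[\Big(\frac{|z|}R\Big)^{\kappa_1}+K^{-\kappa_1}\Big]\int_{Q^*}\mu\,dx .
\]
\end{lem}

\begin{proof}
Let $\rho_j:=m^{-j}R/8$. Let $U_j$ be the cube concentric with $Q^*$ of side $s_j$, where $s_0:=R-\rho_0$ and $s_{j+1}:=s_j-\rho_j$. Then $s_j\ge17R/24$, and $Q_{\rho_j}(\xi)\subset Q^*$ for $\xi\in U_j$. Set
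\[
T_j:=\int_{U_j}e(Q_{\rho_j}(\xi))\,d\xi,\qquad D_j:=\int_{U_j}d(Q_{\rho_j}(\xi))\,d\xi,\qquad\bar\mu:=\int_{Q^*}\mu\,dx .
\]
The members of $\mathcal D_m(Q_{\rho_j}(\xi))$ are the cubes $Q_{\rho_{j+1}}(\xi+\xi')$, where $\xi'$ runs through a finite subset of $Q_{\rho_j}(0)$ that does not depend on $\xi$. For each such $\xi'$ we have $U_j+\xi'\supset U_{j+1}$. Integrating \eqref{pyth} and \eqref{step} over $\xi\in U_j$ therefore gives
\[
T_{j+1}+D_j\le T_j,\qquad T_{j+1}\le\tfrac12T_j+c_1D_j+c_1K^{-\delta}\bar\mu .
\]
Hence $T_{j+1}\le\vartheta T_j+K^{-\delta}\bar\mu$ with $\vartheta:=(1+2c_1)/(2+2c_1)<1$. Since $T_0\lesssim\bar\mu$ by \eqref{mu},
\begin{equation}\label{Tj}
T_j\lesssim(\vartheta^j+K^{-\delta})\,\bar\mu .
\end{equation}

For $\tau\in(0,1]$ and $s,t\ge0$ we have
\[
t\le\tau(1+s)+c\tau^{-p_2}\psi_s(t).
\]
Indeed, if $t>\tau(1+s)$, then $t/(s+t)\ge\tau/2$ and $\psi(s+t)/(s+t)\ge\psi(\tau)/\tau\gtrsim\tau^{p_2-1}$, so that $\psi_s(t)\gtrsim\tau^{p_2}t$ by \eqref{shift}. We use this with $s=|A_\xi|$ and $t=|Du-A_\xi|$, where $A_\xi:=(Du)_{Q_{\rho_j}(\xi)}$, and with $\tau:=\max\{\vartheta^j,K^{-\delta}\}^{1/(p_2+1)}$. By \eqref{breg} and \eqref{Tj},
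\begin{equation}\label{L1osc}
\int_{U_j}\fint_{Q_{\rho_j}(\xi)}|Du-A_\xi|\,dx\,d\xi\lesssim\tau\bar\mu+\tau^{-p_2}T_j\lesssim\tau\bar\mu .
\end{equation}

Choose $j$ with $\rho_{j+1}<4|z|\le\rho_j$. Then $\vartheta^j$ is bounded by a constant times a positive power of $|z|/R$. For $x\in\frac12Q^*$, the centres $\xi$ with $x,x+z\in Q_{\rho_j}(\xi)$ lie in $U_j$ and fill a set of measure at least $(3\rho_j/4)^n$. Average the inequality
\[
|Du(x+z)-Du(x)|\le|Du(x+z)-A_\xi|+|Du(x)-A_\xi|
\]
over these $\xi$, integrate in $x$, and apply \eqref{L1osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $\Omega$. Let $z\ne0$, and put
\[
E:=\int_\Omega(1+H(x,|Du|))\,dx,\qquad r:=|z|^{1/2},\qquad\bar\omega:=\omega(r)+|z| .
\]
Since $\int_\Omega(1+|Du|)^p\lesssim E$, we may assume that $\bar\omega$ is small. Set $R:=r/\sqrt n$ and define $K$ by $K^{2(q+1)}=\bar\omega^{-(1-p_0/p)}$. Then $K\ge4$ and $|z|\le R/32$.

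Take a family of cubes $Q^*$ of side $R$ whose halves $\frac12Q^*$ tile $\R^n$, and keep those with $Q^*\Subset\Omega$. They have bounded overlap. In each one choose $y=y(Q^*)$ such that $\int_{Q^*}g(x,y)\,dx$ does not exceed its mean over $y\in Q^*$. Then
\[
\sum_{Q^*}\int_{Q^*}g(x,y(Q^*))\,dx\lesssim R^{-n}\int_{|\xi|\le r}\int_{\Omega_\xi}g(x,x+\xi)\,dx\,d\xi\lesssim\omega(r).
\]
As $g$ is bounded, H\"older's inequality yields
\[
\sum_{Q^*}\int_{Q^*}\mu\,dx\lesssim E+\Lambda^{q+1}\omega(r)^{1-p_0/p}E^{p_0/p}\lesssim E .
\]
By Lemma~\ref{lem:local}, the cubes $\frac12Q^*$ contribute at most $c(|z|^{\kappa_1/2}+K^{-\kappa_1})E$ to the left side of \eqref{main}.

For almost every remaining $x\in\Omega_z$, both $x$ and $x+z$ lie within $2r$ of $\partial\Omega$. This strip has measure $\lesssim r$, so by H\"older's inequality it contributes at most $cr^{1-1/p}E$. All these terms are bounded by $c\bar\omega^\kappa E$ for a suitable $\kappa$, which proves \eqref{main}.

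Under \eqref{holder} we get $\|Du(\cdot+z)-Du\|_{L^1(\Omega_z)}\lesssim|z|^{\kappa\alpha/2}$. Interpolation with the $L^p$ bound gives a positive power of $|z|$ in $L^{\bar p}$ for every $\bar p<p$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $r=2^{-j}$ be small. Summing over the dyadic cubes $Q$ of side $r$ whose closures meet $\overline{\Omega'}$, we get from \eqref{main} and \eqref{holder}
\[
\sum_Qr^n\fint_{3Q}|Du-(Du)_{3Q}|\,dx\le cr^{3\beta}.
\]
Call $Q$ \emph{bad} if this mean oscillation exceeds $r^\beta$. There are at most $cr^{2\beta-n}$ bad cubes of side $r$. Let $U$ be the union of the cubes $2Q$, with $Q$ bad of side at most $2^{-J}$. Then $\mathcal H^{n-\beta}_\infty(U)\le c2^{-J\beta}<\eps$ for $J$ large.

If $x\in\overline{\Omega'}\setminus U$, the mean oscillation of $Du$ on $Q_r(x)$ is at most $cr^\beta$ for all $r\le2^{-J}$. By Poincar\'e's inequality and summation over dyadic radii, there is an affine map $\ell_x$, with coefficients bounded uniformly in $x$, such that
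\[
\fint_{Q_r(x)}\Big(\frac{|u-\ell_x|}r+|Du-D\ell_x|\Big)dx'\le cr^\beta\qquad(r\le2^{-J}).
\]
So $x$ is a Lebesgue point of $u$ and $Du$. For nearby $x,y\in\overline{\Omega'}\setminus U$, comparing $\ell_x$ and $\ell_y$ on a cube of side comparable to $|x-y|$ gives
\[
|\ell_x(y)-\ell_y(y)|\le c|x-y|^{1+\beta},\qquad|D\ell_x-D\ell_y|\le c|x-y|^\beta.
\]
Whitney's extension theorem \cite[Chapter VI]{S70} provides $w$. Letting $\eps\to0$ gives the dimension bound.
\end{proof}

\section{Nondegenerate regime}\label{sec:nd}

In this section and the next two we assume the hypotheses of Theorem~\ref{thm:smooth}. Almost every $x_0\in\Omega$ has the following properties, where $Q_r:=Q_r(x_0)$ and $A:=Du(x_0)$.
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item\label{P1} Either $a(x_0)>0$, or $a$ vanishes to infinite order at $x_0$.
\item\label{P2} $\fint_{Q_r}H(x,|Du|)\,dx=O(1)$ and $\fint_{Q_r}|Du-A|\,dx\to0$ as $r\to0$.
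\item\label{P3} If $A=\mathbf 0$, then $\{Du=\mathbf 0\}$ has density one at $x_0$.
\end{enumerate}
Here \eqref{P1} holds because all derivatives of $a$ vanish almost everywhere on $\{a=0\}$. We fix such a point, and let constants depend on $x_0$, $u$, $a$ and $f$. Put $\phi:=H(x_0,\cdot)$, $p_1:=\min\{p,2\}$ and $p_2:=\max\{q,2\}$.

For small $r$ we have $\phi\le2H(x,\cdot)$ on $Q_r$. More importantly, let $\Lambda$ be \emph{any} fixed negative power of $r$. By \eqref{P1}, $|a(x)-a(x_0)|t^q\le o(1)\phi(t)$ for $x\in Q_r$ and $t\le2\Lambda$, as $r\to0$. With \eqref{A4} this gives
\begin{equation}\label{freeze}
|H(x,|P|)-\phi(|P|)|+|f(x,P)-f(x_0,P)|\le o(1)\phi(|P|)\qquad(x\in Q_r,\ |P|\le2\Lambda).
\end{equation}

For the rest of this section let $A\ne\mathbf 0$. Put $\Phi:=\phi_{|A|}$, and define $\Psi$ by \eqref{Psi} with $b=1$. Uniformly in $\delta$ we have $\Phi(t)\sim\Psi(t)\sim t^2$ for $t\le1$, and
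\begin{equation}\label{large}
t+\Phi'(t)\le c_s\Psi(t),\qquad\phi(1+t)\le c_s\Phi(t)\qquad\text{for }t\ge s>0 .
\end{equation}
A \emph{solution on $Q_r$} is a map $h\in C^{1,1/2}(\overline{Q_r},\R^N)$ with $\dv\partial f(x,Dh)=0$. We write
\[
\|Y\|_r:=\sup_{Q_r}|Y|+r^{1/2}[Y]_{C^{0,1/2}(Q_r)} .
\]

\begin{lem}\label{lem:cacc2}
There is $\tau_0\in(0,|A|/2)$ with the following property. For every $\theta\in(0,1)$ there are $\delta$ and $c$ such that, for every $k\in\mathbb N$, all $r\le r(\theta,k)$ and every solution $h$ on $Q_r$ with $|Dh-A|\le\tau_0$,
\[
\fint_{Q_{r/2}}\Psi(|Du-Dh|)\,dx\le\theta\fint_{Q_r}\Psi(|Du-Dh|)\,dx+c\,\Psi\Big(\fint_{Q_r}\frac{|u-h|}r\,dx\Big)+cr^k .
\]
\end{lem}

\begin{proof}
Let $K:=r^{-l}$ with $l>0$ fixed, and let $r$ be small depending on $l$. Put $v:=u-h$ and
\begin{equation}\label{Gh}
G(x,X):=f(x,Dh(x)+X)-f(x,Dh(x))-\partial f(x,Dh(x))\cdot X .
\end{equation}
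Condition \eqref{G0} follows from \eqref{A2} and \eqref{freeze}, with $L_0$ independent of $l$.

Let $G_*(X)$ be defined like $G$, with $(x_0,A)$ in place of $(x,Dh(x))$. By \eqref{A3}, $\int G_*(D\zeta)\ge2\nu_0\int\Phi(|D\zeta|)$ for some $\nu_0>0$. So \eqref{G1} follows once we show
\begin{equation}\label{close}
|G(x,X)-G_*(X)|\le\nu_0\Phi(|X|)\qquad\text{for }|X|\le K .
\end{equation}
By continuity of $\partial^2f$ at $(x_0,A)$, there is $s>0$ such that \eqref{close} holds for $|X|\le s$ whenever $r,\tau_0\le s$. For $s\le|X|\le K$, we use \eqref{freeze}, the bound on $\partial f(x_0,\cdot)$, \eqref{A5} and \eqref{large} to get
\[
|G(x,X)-G_*(X)|\le c(\tau_0+o(1))\,\phi(1+|X|)\le c_s(\tau_0+o(1))\,\Phi(|X|).
\]
This gives \eqref{close} for a small $\tau_0$ independent of $l$.

Lemma~\ref{lem:tail} with $S=\partial f(x,Dh)$, together with \eqref{P2}, gives \eqref{G2} with $\eps=c/K$. Also $\fint_{Q_r}\Phi(|Dv|)=O(1)$. Now apply Proposition~\ref{prop:cacc}. Its exponent $\delta$ does not depend on $l$, so we may take $l=k/\delta$.
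\end{proof}

By \eqref{A3}, $\cA:=\partial^2f(x_0,A)$ satisfies the strict Legendre--Hadamard condition. We use two classical facts about such systems \cite[Chapter 10]{G03}.

First, distributional solutions of $\dv(\cA Dw)=0$ are smooth, and their derivatives are bounded in the interior by $\|w\|_{L^1}$. Second, for a ball $B$ and $Y\in C^{0,1/2}(\overline B)$, the problem $\dv(\cA Dw+Y)=0$, $w|_{\partial B}=0$, has a unique solution $w=\mathcal TY$ in $C^{1,1/2}(\overline B)$, and $\mathcal T$ is a bounded linear operator.

\begin{lem}\label{lem:fix}
Let $\bar v\in C^{1,1/2}(\overline B)$ satisfy $\dv(\cA D\bar v)=0$. Let $\mathcal R_j$ map bounded subsets of $C^{0,1/2}(\overline B)$ into $C^{0,1/2}(\overline B)$, for $j$ large depending on the set. Suppose that $\mathcal R_j(0)\to0$ and that the Lipschitz constants of $\mathcal R_j$ on each bounded set tend to zero. Then for large $j$ there are $\bar v_j$ with $\dv(\cA D\bar v_j+\mathcal R_j(D\bar v_j))=0$, and $\bar v_j\to\bar v$ in $C^{1,1/2}(\overline B)$.
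\end{lem}

\begin{proof}
For large $j$, the map $w\mapsto\mathcal T\mathcal R_j(D\bar v+Dw)$ is a contraction of the closed unit ball of $C^{1,1/2}(\overline B)$. Its fixed point $w_j$ tends to zero. Take $\bar v_j=\bar v+w_j$.
\end{proof}

Let $\gamma:=1/(4\sqrt n)$, so that $Q_{2\gamma}(0)\subset B_{1/4}(0)$. For an integer $k\ge3$ define
\[
\cE(r,h):=\Big(\fint_{Q_r}\Psi(|Du-Dh|)\,dx\Big)^{1/2}+r^k .
\]

\begin{lem}\label{lem:decay}
There is $c_2$ such that for every $k\ge3$ there are $\delta$ and $\tau\in(0,\tau_0)$ with the following property. If $h$ is a solution on $Q_r$ and
\[
r\le\tau,\qquad\|Dh-A\|_r\le\tau,\qquad\cE(r,h)\le\tau,
\]
then there is a solution $h'$ on $Q_{\gamma r}$ with
\[
\|Dh'-Dh\|_{\gamma r}\le c_2\,\cE(r,h),\qquad\cE(\gamma r,h')\le\gamma^{k-1}\cE(r,h).
\]
\end{lem}

\begin{proof}
The constants $c_2$ and $c_3$ below do not depend on $k$ or $\delta$. Let $\delta$ be given by Lemma~\ref{lem:cacc2} for $\theta:=\gamma^{2k}/(2c_3)$. If no $\tau$ works, there are solutions $h_j$ on $Q_{r_j}$ for which the conclusion fails, with
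\[
r_j\to0,\qquad\|Dh_j-A\|_{r_j}\to0,\qquad\cE_j:=\cE(r_j,h_j)\to0 .
\]
Adding constants to $h_j$, we may assume that $u-h_j$ has mean zero on $Q_{r_j}$. Write $x=x_0+r_j\xi$ and
\[
v_j(\xi):=\frac{u(x)-h_j(x)}{r_j\cE_j},\qquad\xi\in Q_1(0).
\]
Jensen's inequality gives $\|Dv_j\|_{L^1}\le c$. Along a subsequence, $v_j\to\bar v$ in $L^1$, and $\|\bar v\|_{L^1}\le c$.

\emph{Linearization.} Let $G_j$ be given by \eqref{Gh} with $h=h_j$. Then $\dv\partial G_j(x,Du-Dh_j)=0$. Given $\sigma>0$, there is $s>0$ such that, for large $j$ and all $X$,
\[
|\partial G_j(x,X)-\cA X|\le\sigma|X|+c_s\Psi(|X|)+cr_j^{2k}H(x,|Dh_j+X|).
\]
For $|X|\le s$ this follows from the continuity of $\partial^2f$. For $s\le|X|\le r_j^{-2k}$ it follows from \eqref{G0} and \eqref{large}. For larger $|X|$ it follows from \eqref{large} and $|\partial G_j|\lesssim H'(x,|Dh_j+X|)$.

Take $X=Du-Dh_j$, average over $Q_{r_j}$ and divide by $\cE_j$. Since $r_j^{2k}\le\cE_j^2$, \eqref{P2} gives
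\[
\Big|\int\cA Dv_j\cdot D\zeta\,d\xi\Big|\le(c\sigma+c_s\cE_j)\|D\zeta\|_\infty\qquad\text{for }\zeta\in C_c^\infty(Q_1(0),\R^N).
\]
Hence $\dv(\cA D\bar v)=0$, and $\|\bar v\|_{C^2(\overline B)}\le c$ for $B:=B_{1/4}(0)$.

\emph{Correction.} Define
\[
\mathcal R_j(Y):=\cE_j^{-1}\big[\partial f(x,Dh_j(x)+\cE_jY)-\partial f(x,Dh_j(x))\big]-\cA Y .
\]
Then $\mathcal R_j(0)=0$. The derivative of $\mathcal R_j$ is multiplication by $\partial^2f(x,Dh_j+\cE_jY)-\cA$. By \eqref{A5}, this tends to zero in $C^{0,1/2}(\overline B)$, as a function of $\xi$, uniformly for bounded $Y$. With $\bar v_j$ from Lemma~\ref{lem:fix}, the map
\[
h_j'(x):=h_j(x)+r_j\cE_j\bar v_j(\xi)
\]
is a solution on $Q_{2\gamma r_j}$. For large $j$ it satisfies $\|Dh'_j-Dh_j\|_{2\gamma r_j}\le c_2\cE_j$, and so
\[
\fint_{Q_{2\gamma r_j}}\Psi(|Du-Dh_j'|)\,dx\le c_3\cE_j^2,\qquad\fint_{Q_{2\gamma r_j}}\frac{|u-h'_j|}{r_j}\,dx=o(\cE_j).
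\]
Lemma~\ref{lem:cacc2}, with radius $2\gamma r_j$ and exponent $2k+1$, now yields
\[
\fint_{Q_{\gamma r_j}}\Psi(|Du-Dh_j'|)\,dx\le(c_3\theta+o(1))\,\cE_j^2\le\gamma^{2k}\cE_j^2 .
\]
Thus $\cE(\gamma r_j,h_j')\le2\gamma^k\cE_j\le\gamma^{k-1}\cE_j$, a contradiction.
\end{proof}

\section{Degenerate regime}

We keep the point $x_0$ and the notation fixed at the start of Section~\ref{sec:nd}, and now let $A=\mathbf 0$.

\begin{lem}\label{lem:deg}
If $A=\mathbf 0$, then $\fint_{Q_r}|Du|\,dx=O(r^l)$ for every $l>0$.
\end{lem}

\begin{proof}
Fix $k\in\mathbb N$. For small $r$ we apply Proposition~\ref{prop:cacc} on $Q_r$ with
\[
\Phi=\phi,\quad b=1,\quad G=f,\quad v=u-(u)_{Q_r},\quad\theta=2^{-k-2},\quad K=r^{-k/\delta}.
\]
Conditions \eqref{G0} and \eqref{G1} follow from \eqref{A1}, \eqref{A2} and \eqref{freeze}, with constants independent of $K$. Lemma~\ref{lem:tail}, with constant $h$ and $S=\mathbf 0$, gives \eqref{G2} with $\eps=c/K$. Writing $E(r):=\fint_{Q_r}\Psi(|Du|)\,dx$ and using Poincar\'e's inequality, we get
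\[
E(r/2)\le\theta E(r)+c\,\Psi\Big(\fint_{Q_r}|Du|\,dx\Big)+cr^k .
\]
Let $\lambda_r:=|Q_r\cap\{Du\ne\mathbf 0\}|/|Q_r|$, which tends to zero by \eqref{P3}. Jensen's inequality on $Q_r\cap\{Du\ne\mathbf 0\}$ and $\Psi\in\cN(p_3,p_2)$ give
\[
\Psi\Big(\fint_{Q_r}|Du|\,dx\Big)\le\lambda_r^{p_3-1}E(r).
\]
Hence $E(r/2)\le2^{-k-1}E(r)+cr^k$ for small $r$, and so $E(r)=O(r^k)$. Since $\Psi(t)\gtrsim t^{p_2}$ for $t\le1$, it follows that $\fint_{Q_r}|Du|=O(r^{k/p_2})$.
\end{proof}

\section{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $x_0$ satisfy \eqref{P1}--\eqref{P3}. We claim that for every $k\ge3$ there is a polynomial map $\Pi$ with
\begin{equation}\label{gradtaylor}
\fint_{Q_r}|Du-D\Pi|\,dx=O(r^{k-2}).
\end{equation}
By Poincar\'e's inequality and summation over dyadic radii, this implies \eqref{taylor} after a constant is added to $\Pi$. If $A=\mathbf 0$, the claim is Lemma~\ref{lem:deg}. Suppose that $A\ne\mathbf 0$, and take $\delta$ and $\tau$ from Lemma~\ref{lem:decay}. We may decrease $\tau$ freely.

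\emph{A first solution.} Apply Lemma~\ref{lem:fix}, as $r\to0$, on $B_{\sqrt n}(0)$ with $\bar v=0$ and
\[
\mathcal R_r(Y):=r^{-1/2}\big[\partial f(x_0+r\xi,A+r^{1/2}Y)-\partial f(x_0,A)\big]-\cA Y .
\]
Then $h(x):=Ax+r^{3/2}\bar v_r((x-x_0)/r)$ is a solution on $Q_r$, and $\|Dh-A\|_r\to0$. For every $T\ge1$ we have $\Psi(t)\le c_Tt+cT^{-\delta}\Phi(t)$, so \eqref{P2} gives $\cE(r,h)\to0$. Fix $r_0\le\tau$ and a solution $h_0$ on $Q_{r_0}$ with
\[
\|Dh_0-A\|_{r_0}+(1+2c_2)\,\cE(r_0,h_0)\le\tau .
\]

\emph{Iterating the decay.} Let $r_j:=\gamma^jr_0$. By induction, Lemma~\ref{lem:decay} gives solutions $h_j$ on $Q_{r_j}$ with
\[
\cE(r_j,h_j)\le\gamma^{(k-1)j}\cE(r_0,h_0),\qquad\|Dh_{j+1}-Dh_j\|_{r_{j+1}}\le c_2\,\cE(r_j,h_j).
\]
Summing the second bounds shows that $\|Dh_j-A\|_{r_j}\le\tau$ persists. In particular,
\begin{equation}\label{approx}
\fint_{Q_{r_j}}|Du-Dh_j|\,dx+\sup_{Q_{r_{j+1}}}|Dh_{j+1}-Dh_j|\le cr_j^{k-1}.
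\end{equation}

\emph{The polynomial.} For small $\tau$, the tensor $\partial^2f$ satisfies a uniform Legendre--Hadamard condition on the relevant range. Interior Schauder estimates \cite[Chapter 10]{G03} show that $h_j$ is smooth, with $r_j^l|D^{l+1}h_j|\le c_l$ on $Q_{r_j/2}$ for all $l\ge0$. The difference $h_{j+1}-h_j$ solves a linear system in divergence form with coefficients
\[
\int_0^1\partial^2f\big(x,(1-t)Dh_j+tDh_{j+1}\big)\,dt,
\]
which obey the corresponding scaled bounds on $Q_{r_{j+1}/2}$. By \eqref{approx} and the same estimates,
\[
|D^{l+1}(h_{j+1}-h_j)|\le c_lr_j^{k-1-l}\qquad\text{on }Q_{r_{j+1}/4}.
\]
For $l\le k-2$ these bounds are summable in $j$. Hence $|D^{k-1}h_j|\le c$ on $Q_{r_j/4}$, and $D^{l+1}h_j(x_0)$ converges with error $O(r_j^{k-1-l})$. So the Taylor polynomials of $Dh_j$ at $x_0$ of degree $k-3$ converge to the gradient of a polynomial $\Pi$, and $|Dh_j-D\Pi|\le cr_j^{k-2}$ on $Q_{r_j/4}$. Together with \eqref{approx}, this proves \eqref{gradtaylor}.

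\emph{The Lusin property.} By \eqref{taylor}, $u$ is approximately differentiable of every order almost everywhere. A measurable map that is approximately differentiable of order $k$ almost everywhere agrees with a $C^k$ map outside a set of arbitrarily small measure \cite{LT94}. Choose $w_k\in C^k(\R^n,\R^N)$ with $|\{u\ne w_k\}|<2^{-k-1}\eps$ for $k\ge1$. Then choose a compact set $Z\subset\bigcap_k\{u=w_k\}$ with $|\Omega\setminus Z|<\eps$.

After removing a null set, we may assume that every nonempty relatively open subset of $Z$ has positive measure. The derivatives of $w_k$ and $w_l$ up to order $\min\{k,l\}$ agree almost everywhere on $Z$, hence everywhere on $Z$. They thus form a Whitney jet of infinite order. Whitney's extension theorem \cite{W34} gives $w\in C^\infty(\R^n,\R^N)$ with $w=u$ on $Z$.
\end{proof}

\section{An example}

We place infinitely many thin stiff fibres in $\Omega$, each separated from its surroundings by a surface on which $a$ vanishes. Unboundedness along lines is familiar from Giaquinta's anisotropic example \cite{Gq87}.

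\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Write $x=(x',t)\in(0,1)^{n-1}\times(0,1)$. Let $k$ be the even integer with $2q\le k<2q+2$, and put
\[
\sigma:=\frac{2k+n-\frac12}q<4+\frac{n+4}q .
\]
The hypothesis gives $q>p$ and $n>(2+\sigma)p$.

Since $Z$ is nowhere dense, there are distinct points $y_j\in(0,1)^{n-1}\setminus Z$ whose set of accumulation points is $Z$. Choose pairwise disjoint balls $B_{r_j}(y_j)\subset(0,1)^{n-1}$ with $r_j\le2^{-j}$. Choose cut-off functions $0\le\eta_j\in C_c^\infty(B_{r_j}(y_j))$ equal to one on $B_{r_j/2}(y_j)$. Define
\[
a(x):=\sum_j\eps_j\,\eta_j(x')\big(|x'-y_j|^2-\rho_j^2\big)^k .
\]
Here $\eps_j\in(0,1)$ is so small that the $j$th term has $C^j$-norm at most $2^{-j}$ for every choice of $\rho_j\in(0,r_j/4)$. Thus $a$ is smooth, bounded and nonnegative.

Let $M_j:=\rho_j^{-\sigma}$. Let $g_j(x')$ equal $M_j$ for $|x'-y_j|\le\rho_j$, vanish for $|x'-y_j|\ge\rho_j+\rho_j^2$, and be affine in $|x'-y_j|$ in between. The transition layer has measure $\lesssim\rho_j^n$, and on it $|Dg_j|=\rho_j^{-\sigma-2}$ and $a\lesssim\rho_j^{3k}$. Therefore
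\[
\int_\Omega\big(|Dg_j|^p+a|Dg_j|^q\big)dx\lesssim\rho_j^{\,n-(2+\sigma)p}+\rho_j^{\,k-2q+1/2}.
\]
Both exponents are positive. Choose $\rho_j$ so small that this energy is at most $2^{-j}$ and $\rho_j^{1/2}\le\eps_j/j$.

Then $u_0:=\sum_jg_j$ belongs to $W^{1,p}(\Omega)$ and has energy at most one. By the direct method there is a minimizer $u$ in $u_0+W^{1,p}_0(\Omega)$, and its energy is at most one too.

For almost every $x'\in B_j:=B_{\rho_j/2}(y_j)$, the function $u(x',\cdot)$ is absolutely continuous and equals $M_j$ at $t=0$. Since $a\gtrsim\eps_j\rho_j^{2k}$ on $B_j\times(0,1)$,
\[
\fint_{B_j}\sup_{0<t<1}|u(x',t)-M_j|^q\,dx'\le\fint_{B_j}\int_0^1|Du|^q\,dt\,dx'\lesssim\frac1{\eps_j\rho_j^{2k+n-1}}=\frac{\rho_j^{1/2}}{\eps_j}M_j^q\le\frac{M_j^q}j .
\]
For large $j$ we thus have $u\ge M_j/2$ on $B'_j\times(0,1)$, for some $B'_j\subset B_j$ of positive measure. Since $M_j\to\infty$ and the $y_j$ accumulate at every point of $Z$, the theorem follows.
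\end{proof}

\begin{thebibliography}{99}

\bibitem{AF87} E. Acerbi and N. Fusco: A regularity theorem for minimizers of quasiconvex integrals, Arch. Ration. Mech. Anal. 99 (1987) 261--281.

\bibitem{AF88} E. Acerbi and N. Fusco: An approximation lemma for $W^{1,p}$ functions, in: Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.

\bibitem{BDS24} A. Balci, L. Diening and M. Surnachev: Scalar minimizers with maximal singular sets and lack of Meyers property, arXiv:2312.15772.

\bibitem{BCM18} P. Baroni, M. Colombo and G. Mingione: Regularity for general functionals with double phase, Calc. Var. Partial Differential Equations 57 (2018) 62.

\bibitem{BDF25} C. Brena, C. De Lellis and F. Franceschini: $C^\infty$ rectifiability of stationary varifolds, arXiv:2503.00649.

\bibitem{CO20} P. Celada and J. Ok: Partial regularity for non-autonomous degenerate quasi-convex functionals with general growth, Nonlinear Anal. 194 (2020) 111473.

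\bibitem{CM15} M. Colombo and G. Mingione: Regularity for double phase variational problems, Arch. Ration. Mech. Anal. 215 (2015) 443--496.

\bibitem{DKMS26} C. De Filippis, J. Kristensen, G. Mingione and A. Strong: The singular set of minima of multiple integrals, arXiv:2609.11546.

\bibitem{DE08} L. Diening and F. Ettwein: Fractional estimates for non-differentiable elliptic systems with general growth, Forum Math. 20 (2008) 523--556.

\bibitem{DLSV12} L. Diening, D. Lengeler, B. Stroffolini and A. Verde: Partial regularity for minimizers of quasiconvex functionals with general growth, SIAM J. Math. Anal. 44 (2012) 3594--3616.

\bibitem{DSV12} L. Diening, B. Stroffolini and A. Verde: The $\phi$-harmonic approximation and the regularity of $\phi$-harmonic maps, J. Differential Equations 253 (2012) 1943--1958.

\bibitem{DM04} F. Duzaar and G. Mingione: Regularity for degenerate elliptic problems via $p$-harmonic approximation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004) 735--766.

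\bibitem{ELM04} L. Esposito, F. Leonetti and G. Mingione: Sharp regularity for functionals with $(p,q)$ growth, J. Differential Equations 204 (2004) 5--55.

\bibitem{E86} L. C. Evans: Quasiconvexity and partial regularity in the calculus of variations, Arch. Ration. Mech. Anal. 95 (1986) 227--252.

\bibitem{FMM04} I. Fonseca, J. Mal\'y and G. Mingione: Scalar minimizers with fractal singular sets, Arch. Ration. Mech. Anal. 172 (2004) 295--307.

\bibitem{Gq87} M. Giaquinta: Growth conditions and regularity, a counterexample, Manuscripta Math. 59 (1987) 245--248.

\bibitem{G03} E. Giusti: Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{GT26} A. Guerra and R. Tione: A singular minimizer of a smooth strongly polyconvex functional in two dimensions, arXiv:2609.32404.

\bibitem{HO26} P. H\"ast\"o and J. Ok: Optimal approximation results for non-standard growth functionals in the super-dimensional case, arXiv:2611.15428.

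\bibitem{IS94} T. Iwaniec and C. Sbordone: Weak minima of variational integrals, J. Reine Angew. Math. 454 (1994) 143--161.

\bibitem{JO26} S. Jeong and J. Ok: Double phase quasiconvex functionals and their partial regularity theory, arXiv:2603.19696.

\bibitem{KK91} V. Kokilashvili and M. Krbec: Weighted Inequalities in Lorentz and Orlicz Spaces, World Scientific, 1991.

\bibitem{KM07} J. Kristensen and G. Mingione: The singular set of Lipschitzian minima of multiple integrals, Arch. Ration. Mech. Anal. 184 (2007) 341--369.

\bibitem{L93} J. L. Lewis: On very weak solutions of certain elliptic systems, Comm. Partial Differential Equations 18 (1993) 1515--1537.

\bibitem{LT94} F.-C. Liu and W.-S. Tai: Approximate Taylor polynomials and differentiation of functions, Topol. Methods Nonlinear Anal. 3 (1994) 189--196.

\bibitem{S70} E. M. Stein: Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.

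\bibitem{W34} H. Whitney: Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934) 63--89.

\bibitem{Z95} V. V. Zhikov: On Lavrentiev's phenomenon, Russ. J. Math. Phys. 3 (1995) 249--269.

\end{thebibliography}

\end{document}
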